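\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}

\title{A short proof of the $\ell_\infty$ isoperimetric inequality\\ for cubes and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Baker, Briggs, Fernandez and Wells recently solved the isoperimetric problem for $\ell_\infty$ products of intervals and circles.
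    We give a short proof of their theorem in its full generality, based on the symmetry between a set and the complement of its neighborhood.
\end{abstract}

\section{Introduction}

Equip the cube $[0,1]^n$ and the torus $\R^n/\Z^n$ with the $\ell_\infty$ metric and with Lebesgue measure $\abs{\,\cdot\,}$.
For a subset $A$ of either space, let $N_\delta[A]$ consist of the points of that space at distance less than $\delta$ from $A$.
Write $x_+\eqdef\max\{x,0\}$.

\begin{theorem}[Baker--Briggs--Fernandez--Wells {\cite[Theorems 1.1 and 1.2]{bbfw}}]\label{cubeTorus}
    Let $\alpha,\delta\in(0,1]$.
    Among measurable $A\subseteq[0,1]^n$ with $\abs A\geq\alpha$, the least value of $\abs{N_\delta[A]}$ is
    \[
        \min_{t\in[n]}\min\Bigl\{\bigl(\alpha^{1/t}+\delta\bigr)^t,\ 1-\bigl((1-\alpha)^{1/t}-\delta\bigr)_+^t\Bigr\}.
    \]
    This is also the least value of $\abs{N_{\delta/2}[A]}$ among measurable $A\subseteq\R^n/\Z^n$ with $\abs A\geq\alpha$.
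\end{theorem}

The full result of \cite{bbfw} allows any mixture of intervals and circles, each with its own scale, and says that some box or complement of a box is always optimal.
We state it as Theorem~\ref{main} and prove it from scratch, using only concavity, H\"older's inequality and Fubini's theorem.
\medskip

The proof in \cite{bbfw}, the only earlier one we know of, builds optimal sets one dimension at a time.
Its main obstacle is that the induction also produces mixed shapes, such as a cylinder over the complement of a box.
These are eliminated by slicing in a second direction and analyzing the cases of equality.

We instead rewrite the inequality in a symmetric form (Lemma~\ref{symmetry}): the gap between $A$ and the complement of its neighborhood is bounded below in terms of the \emph{smaller} of these two sets.
Complements of boxes disappear from the formula, and a single identity disposes of the mixed shapes (Lemma~\ref{cylinder}).
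These two lemmas are the new ingredients.
We need neither the second slicing nor any case of equality.
We also do without the compressions, the Lagrange multipliers and the gluing of concave functions in \cite[Sections 4 and 6, Appendix A]{bbfw}.
\medskip

The remaining ideas are borrowed.
Inducting on the dimension and using concavity twice, first to reduce to two slice sizes and then to push those sizes to an extreme, is the plan of \cite[Section 5]{bbfw}, which builds on Bollob\'as--Leader~\cite{bl}.
For boundary measure, which is the limit $\delta\to0$, Bobkov~\cite{bobkov} showed that a concave, symmetric isoperimetric bound $J$ passes to $\ell_\infty$ powers of suitably regular spaces once $J(ab)\leq aJ(b)+bJ(a)$; see Barthe--Huou~\cite[Theorem 1]{bh}.
Lemma~\ref{cylinder} plays the role of his condition, for a fixed radius and a bound that depends on the dimension.
The integration over level sets that replaces compression is the usual co-area argument.

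\section{Intervals, circles and their products}

For $\delta\in(0,1]$, let $I(\delta)$ be $[0,1]$ with the metric $\abs{x-y}/\delta$, and let $S(\delta)$ be $[0,1)$ with the metric $\min\{\abs{x-y},1-\abs{x-y}\}/\delta$.
In any metric space, $N[A]$ denotes the open set of points at distance less than $1$ from $A$.
The words ``increasing'' and ``decreasing'' are meant weakly.

Throughout, fix $0<\delta_1\leq\dots\leq\delta_n\leq1$ and spaces $X_i\in\{I(\delta_i),S(\delta_i/2)\}$.
Give $\Omega_n\eqdef X_1\times\dots\times X_n$ Lebesgue measure and the maximum of the coordinate metrics.
Thus the neighborhood of a product of sets is the product of their neighborhoods.
As in \cite{bbfw}, a \emph{cuboid} and an \emph{anti-cuboid} are sets of the respective forms
\[
    \{z\in\Omega_n:z_i\leq x_i\text{ for all }i\}\qquad\text{and}\qquad\{z\in\Omega_n:z_i<x_i\text{ for some }i\},
\]
where $x_1,\dots,x_n\in[0,1]$.
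For $t\in[n]$, put $r_t\eqdef(\delta_1\cdots\delta_t)^{1/t}$ and
\[
    c_t(x)\eqdef\bigl(x^{1/t}+r_t\bigr)^t\quad(x\geq0),\qquad
    a_t(x)\eqdef1-\bigl((1-x)^{1/t}-r_t\bigr)_+^t\quad(0\leq x\leq1).
\]
Define $q_n\colon[0,1]\to[0,1]$ by $q_n(0)\eqdef0$ and
\[
    q_n(x)\eqdef\min_{t\in[n]}\min\{c_t(x),a_t(x)\}\qquad\text{for }x>0.
\]
Note that $q_n(1)=1$.
The subscript $n-1$ will always refer to the first $n-1$ factors.

\begin{theorem}[{\cite[Theorems 7.1 and 8.1]{bbfw}}]\label{main}
    Every measurable $A\subseteq\Omega_n$ satisfies
    \begin{equation}\label{eqn:main}
        \abs{N[A]}\geq q_n(\abs A).
    \end{equation}
    For each $\alpha\in(0,1]$, the minimum of $\abs{N[A]}$ subject to $\abs A\geq\alpha$ equals $q_n(\alpha)$, and it is attained by a cuboid or an anti-cuboid.
\end{theorem}

Taking every $\delta_i$ equal to $\delta$ gives Theorem~\ref{cubeTorus}.
The formula in \cite{bbfw} is written slightly differently, and Remark~\ref{sameFormula} checks that the two agree.

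The proof of \eqref{eqn:main} uses just one property of the factors.

\begin{lemma}\label{oneDim}
    Let $X\in\{I(\delta),S(\delta/2)\}$.
    If $E\subseteq X$ is measurable and $\varnothing\neq N[E]\neq X$, then $\abs{N[E]}\geq\abs E+\delta$.
\end{lemma}
\begin{proof}
    Pick $z\notin N[E]$.
    In the interval, let $e$ be a point of $\overline E$ nearest to $z$.
    Then $\abs{e-z}\geq\delta$, and the open interval of length $\delta$ running from $e$ towards $z$ lies in $N[E]\setminus E$.
    In the circle, rotate so that $z=0$.
    Then $E\subseteq[\delta/2,1-\delta/2]$, and $N[E]\setminus E$ contains the disjoint intervals $(\inf E-\delta/2,\inf E)$ and $(\sup E,\sup E+\delta/2)$.
\end{proof}

\section{Cuboids and symmetry}

Define $g_n\colon[0,\infty)\to[0,\infty)$ by $g_n(0)\eqdef0$ and
\[
    g_n(x)\eqdef\min_{t\in[n]}\bigl(c_t(x)-x\bigr)\qquad\text{for }x>0.
\]
The term $t=1$ shows that $g_n\leq\delta_1$.

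\begin{prop}\label{concave}
    Both $g_n$ and $q_n$ are increasing.
    Moreover, $q_n$ is concave on $[0,1]$ and continuous on $(0,1]$.
\end{prop}
\begin{proof}
    The derivative $c_t'(x)=(1+r_tx^{-1/t})^{t-1}$ is decreasing and at least $1$, so $c_t$ is concave and $c_t(x)-x$ is increasing.
    The function $(x^{1/t}-r_t)_+^t$ vanishes up to $x=r_t^t$ and afterwards has the positive, increasing derivative $(1-r_tx^{-1/t})^{t-1}$.
    It is therefore increasing and convex, so $a_t$ is increasing and concave.
    Finite minima preserve monotonicity, concavity and continuity, and lowering the value at $0$ preserves the first two.
\end{proof}

\begin{defn}
    A pair $(\alpha,\beta)\in[0,1]^2$ is \emph{$n$-admissible} if $q_n(\alpha)\leq1-\beta$.
    Its \emph{gap} is $1-\alpha-\beta$.
\end{defn}

In these terms, \eqref{eqn:main} says that the measures of $A$ and $\Omega_n\setminus N[A]$ form an $n$-admissible pair.

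\begin{lemma}[Symmetry]\label{symmetry}
    A pair $(\alpha,\beta)\in[0,1]^2$ is $n$-admissible if and only if
    \[
        1-\alpha-\beta\geq g_n\bigl(\min\{\alpha,\beta\}\bigr).
    \]
    In particular, exchanging $\alpha$ and $\beta$ preserves $n$-admissibility.
\end{lemma}
\begin{proof}
    If $\alpha=0$ or $\beta=0$, both conditions hold.
    Otherwise,
    \[
        a_t(\alpha)\leq1-\beta\iff\beta^{1/t}\leq(1-\alpha)^{1/t}-r_t\iff c_t(\beta)\leq1-\alpha.
    \]
    So the pair is $n$-admissible exactly when some $t$ has $c_t(\alpha)\leq1-\beta$ or $c_t(\beta)\leq1-\alpha$, that is, when $\min\{g_n(\alpha),g_n(\beta)\}\leq1-\alpha-\beta$.
    Now use that $g_n$ is increasing.
\end{proof}

We can already construct the optimal sets.

\begin{prop}\label{sharp}
    For each $\alpha\in(0,1]$, some cuboid or anti-cuboid $A$ has $\abs A\geq\alpha$ and $\abs{N[A]}\leq q_n(\alpha)$.
\end{prop}
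\begin{proof}
    Put $\beta=1-q_n(\alpha)$.
    If $\beta=0$, any cuboid of measure $\alpha$ will do, so suppose that $m\eqdef\min\{\alpha,\beta\}>0$.
    Choose any $t\in[n]$ minimizing $c_t(m)$, and set $x_i=\delta_im^{1/t}/r_t$ for $i\leq t$.
    Then, using Lemma~\ref{symmetry} for the inequality,
    \[
        \prod_{i\leq t}x_i=m\qquad\text{and}\qquad\prod_{i\leq t}(x_i+\delta_i)=c_t(m)=m+g_n(m)\leq1-\max\{\alpha,\beta\}.
    \]

    We claim that $x_i+\delta_i\leq1$ for all $i\leq t$.
    This is clear if $t=1$.
    If $t\geq2$, put $P=\prod_{i<t}(x_i+\delta_i)=c_{t-1}(m/x_t)$.
    The formula for $c_{t-1}$ gives $c_{t-1}(kx)\leq\max\{1,k\}\,c_{t-1}(x)$ for all $k,x>0$, so
    \[
        (x_t+\delta_t)P=c_t(m)\leq c_{t-1}(m)\leq\max\{1,x_t\}\,P.
    \]
    This forces $x_t+\delta_t\leq1$, and the claim follows because $x_i+\delta_i$ increases with $i$.

    An interval of length $\ell$ in $X_i$ has a neighborhood of measure at most $\ell+\delta_i$.
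    Hence if $m=\alpha$, the cuboid $\{z:z_i\leq x_i\text{ for all }i\leq t\}$ has measure $\alpha$, and its neighborhood has measure at most $c_t(m)\leq1-\beta$.
    If $m=\beta$, the anti-cuboid $\{z:z_i<1-x_i-\delta_i\text{ for some }i\leq t\}$ has measure $1-c_t(m)\geq\alpha$, and its neighborhood misses a product set of measure at least $\prod_{i\leq t}x_i=\beta$.
\end{proof}

\begin{remark}\label{sameFormula}
    The minimum in \cite[Theorem 8.1]{bbfw} includes the constant $1$, omits $a_t(\alpha)$ when $\alpha>1-r_t^t$, and omits $c_t(\alpha)$ when $\alpha>(r_t/\delta_t)^t$.
    None of this changes its value.
    Indeed, $q_n\leq1$, and each omitted $a_t(\alpha)$ equals $1$.
    If $q_n(\alpha)=c_t(\alpha)<1$, then the proof of the claim above, run with $\alpha$ in place of $m$, gives $\delta_t\alpha^{1/t}/r_t\leq1$, so this $c_t(\alpha)$ is not omitted.
    (Theorems 1.1 and 1.2 of \cite{bbfw} are printed without the positive part; terms with a negative base must be omitted there too.)
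\end{remark}

\section{A two-point inequality}

In this section, $n\geq2$ and $\delta\eqdef\delta_n$.
For $t<n$ and any $\ell,m>0$, H\"older's inequality gives
\[
    (\ell m)^{\frac1{t+1}}+r_{t+1}
    =\ell^{\frac1{t+1}}\bigl(m^{1/t}\bigr)^{\frac t{t+1}}+\delta_{t+1}^{\frac1{t+1}}\,r_t^{\frac t{t+1}}
    \leq(\ell+\delta_{t+1})^{\frac1{t+1}}\bigl(m^{1/t}+r_t\bigr)^{\frac t{t+1}}.
\]
Since $\delta_{t+1}\leq\delta$, we get $c_{t+1}(\ell m)\leq(\ell+\delta)c_t(m)$.
Minimizing over $t$ and subtracting $\ell m$ yields
\begin{equation}\label{eqn:holder}
    g_n(\ell m)\leq(\ell+\delta)\,g_{n-1}(m)+\delta m\qquad\text{for all }\ell,m>0.
\end{equation}

The next lemma is the heart of the proof.
It concerns a cylinder of height $\xi$ over a base of measure $\alpha$ whose neighborhood misses a set of measure $\beta$.
The idea is to compare it with a slab, and with a cylinder of the same volume over the smaller of those two sets.

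\begin{lemma}[Cylinders]\label{cylinder}
    Let $\xi,\eta\geq0$ satisfy $\xi+\eta=1-\delta$.
    If $(\alpha,\beta)$ is $(n-1)$-admissible, then $\bigl(\xi\alpha,\ \eta+(1-\eta)\beta\bigr)$ is $n$-admissible.
\end{lemma}
\begin{proof}
    Put $m=\min\{\alpha,\beta\}$ and $h=1-\alpha-\beta$, so that $g_{n-1}(m)\leq h$ by Lemma~\ref{symmetry}.
    The gap of the new pair is
    \[
        H\eqdef(\xi+\delta)(1-\beta)-\xi\alpha=\xi h+\delta(1-\beta)=\xi h+\delta(\alpha+h).
    \]
    By the same lemma and the monotonicity of $g_n$, it suffices to show that $g_n(\xi\alpha)\leq H$.
    We may assume that $\xi\alpha>0$.

    If $\xi h\geq\delta\beta$, then $H\geq\delta\geq\delta_1\geq g_n(\xi\alpha)$.
    If $\xi h<\delta\beta$, then $m>0$, and \eqref{eqn:holder} with $\ell=\xi\alpha/m$ gives
    \[
        g_n(\xi\alpha)\leq\frac{\xi\alpha h}{m}+\delta(m+h)=H-(\alpha-m)\Bigl(\delta-\frac{\xi h}{m}\Bigr).
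    \]
    The subtracted term is zero if $m=\alpha$, and it is nonnegative if $m=\beta$.
\end{proof}

\begin{theorem}\label{twoPoint}
    Let $\xi,\eta\geq0$ satisfy $\xi+\eta=1-\delta$.
    For all $0\leq x\leq y\leq1$,
    \[
        q_n\bigl(\xi y+(1-\xi)x\bigr)\leq(1-\eta)\,q_{n-1}(y)+\eta\,q_{n-1}(x).
    \]
\end{theorem}
\begin{proof}
    Write $q=q_{n-1}$.
    Cut the triangle $0\leq x\leq y\leq1$ into segments on which $\xi y+(1-\xi)x$ is constant.
    On each segment the left side is constant and the right side is concave, so it suffices to check the endpoints.
    These lie on the three sides of the triangle.
    \begin{itemize}
        \item If $x=y$, the claim is $q_n\leq q_{n-1}$, which holds by definition.
        \item If $x=0$, apply Lemma~\ref{cylinder} to $\bigl(y,1-q(y)\bigr)$.
            It shows that $\bigl(\xi y,\ 1-(1-\eta)q(y)\bigr)$ is $n$-admissible, which is the claim.
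        \item If $y=1$, note that $\bigl(1-q(x),x\bigr)$ is $(n-1)$-admissible by symmetry.
            Lemma~\ref{cylinder}, with $\xi$ and $\eta$ exchanged, shows that $\bigl(\eta(1-q(x)),\ \xi+(1-\xi)x\bigr)$ is $n$-admissible.
            By symmetry again, $q_n\bigl(\xi+(1-\xi)x\bigr)\leq1-\eta+\eta\,q(x)$, which is the claim.\qedhere
    \end{itemize}
\end{proof}

\section{The isoperimetric inequality}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{main}]
    By Proposition~\ref{sharp} and the monotonicity of $q_n$, only \eqref{eqn:main} remains to be proved.
    We induct on $n$.
    Since $q_1(\alpha)=\min\{1,\alpha+\delta_1\}$ for $\alpha>0$, Lemma~\ref{oneDim} settles $n=1$.

    Let $n\geq2$, and write $q=q_{n-1}$ and $\delta=\delta_n$.
    We may assume that $A$ is closed, because $N[\overline A]=N[A]$.
    For $s\in X_n$, let $A_s\eqdef\{z\in\Omega_{n-1}:(z,s)\in A\}$, and define
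    \[
        u(s)\eqdef\abs{A_s},\qquad w(s)\eqdef\sup_{s'\in N[\{s\}]}u(s').
    \]
    Then $u\leq w$, and $\{w>\lambda\}=N[\{u>\lambda\}]$ for every $\lambda$; in particular, $w$ is measurable.

    The slice of $N[A]$ at $s$ contains $N[A_{s'}]$ for every $s'\in N[\{s\}]$.
    By induction, its measure is at least $q(u(s'))$ for every such $s'$.
    It is therefore at least $q(w(s))$, since $q$ is continuous on $(0,1]$ and $q(0)=0$.
    By Fubini's theorem,
    \[
        \abs A=\int_0^1u(s)\,ds\qquad\text{and}\qquad\abs{N[A]}\geq\int_0^1q\bigl(w(s)\bigr)\,ds.
    \]

    Put $x=\inf w$ and $y=\sup w$.
    If $x=y$, then $\abs A\leq y$ and $\abs{N[A]}\geq q(y)\geq q_n(\abs A)$.
    Otherwise, define $\eta\in[0,1]$ by $\int_0^1w=(1-\eta)y+\eta x$.
    On $[x,y]$, the concave function $q$ lies above its chord, so
    \begin{equation}\label{eqn:chord}
        \abs{N[A]}\geq(1-\eta)\,q(y)+\eta\,q(x).
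    \end{equation}

    For $x<\lambda<y$, the set $\{w>\lambda\}$ is neither empty nor all of $X_n$.
    Lemma~\ref{oneDim} thus gives $\abs{\{u>\lambda\}}\leq\abs{\{w>\lambda\}}-\delta$.
    Integrating over $\lambda\in(x,y)$, we find that
    \[
        \int_0^1\bigl(u(s)-x\bigr)_+\,ds\leq\int_0^1\bigl(w(s)-x\bigr)\,ds-\delta(y-x)=(1-\eta-\delta)(y-x).
    \]
    Hence $\xi\eqdef1-\eta-\delta$ is nonnegative, and $\abs A\leq x+\xi(y-x)$.
    Theorem~\ref{twoPoint} and \eqref{eqn:chord} now give
    \[
        q_n(\abs A)\leq q_n\bigl(\xi y+(1-\xi)x\bigr)\leq(1-\eta)\,q(y)+\eta\,q(x)\leq\abs{N[A]}.\qedhere
    \]
\end{proof}

\section{Corollaries}

Since Section~\ref{sec:induction} sees the factors only through Lemma~\ref{oneDim}, it applies directly to graphs.
Recall that two distinct vertices of a strong product $G_1\boxtimes\dots\boxtimes G_n$ are adjacent when they are equal or adjacent in every coordinate.

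\begin{corollary}
    For $i\in[n]$, let $G_i$ be a $\kappa_i$-connected graph on $k_i$ vertices, where $1\leq\kappa_i<k_i$.
    Put $\delta_i=\kappa_i/k_i$ and $K=k_1\cdots k_n$, and order the graphs so that $\delta_1\leq\dots\leq\delta_n$.
    Then the closed neighborhood of any set of $\alpha K$ vertices of $G_1\boxtimes\dots\boxtimes G_n$ has at least $q_n(\alpha)K$ vertices.
\end{corollary}
\begin{proof}
    Let $X_i$ be $V(G_i)$ with the uniform probability measure and half the graph distance.
    Then $N[\,\cdot\,]$ is the closed neighborhood, both in the factors and in their strong product.
    If $\varnothing\neq N[E]\neq X_i$, then deleting $N[E]\setminus E$ disconnects $G_i$, so this set has measure at least $\delta_i$.
    Thus the conclusion of Lemma~\ref{oneDim} holds for $X_i$, and the proof of \eqref{eqn:main} goes through unchanged.
\end{proof}

Cycles ($\kappa_i=2$) and paths ($\kappa_i=1$) give \cite[Corollaries 1.3 and 1.4]{bbfw}.
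\medskip

Finally, as observed in \cite{bbfw}, shrinking the radius recovers the continuous inequality of Bollob\'as--Leader~\cite{bl}.
If $A\subseteq[0,1]^n$ has measure $\alpha\in(0,1)$, then differentiating each term of Theorem~\ref{cubeTorus} at $\delta=0$ gives
\[
    \liminf_{\delta\to0^+}\frac{\abs{N_\delta[A]}-\abs A}{\delta}\geq\min_{t\in[n]}\ t\cdot\min\{\alpha,1-\alpha\}^{1-1/t}.
\]

\end{document}
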